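# Canonical bases of orthogonal and symplectic tensor powers and Kazhdan–Lusztig–Vogan polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Khovanov and Kirillov identified the coefficients of the canonical and dual canonical bases of $V^{\otimes n}$, for $V$ the vector representation of $U_q\mathfrak{sl}_k$, with Kazhdan–Lusztig polynomials of $S_n$. We extend the dual canonical form of their theorem to the quantum groups of types $B$, $C$ and $D$. The regular module of the Hecke algebra is replaced by modules with bases indexed by involutions, perfect matchings and clans. We give an explicit map from $V^{\otimes n}$ onto each module that sends canonical basis vectors to Kazhdan–Lusztig basis vectors or to zero. Every inverse Kazhdan–Lusztig polynomial of these modules is then a dual canonical coefficient, up to an explicit monomial. Conversely, every dual canonical coefficient, in every rank and weight, is an explicit linear combination of these polynomials.

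## 1. Previous results and what is new

The main theorem of Frenkel, Khovanov and Kirillov [FKK, Theorems 2.5, 2.5′, 2.6] identifies the canonical and dual canonical bases of $V^{\otimes n}$ in type $A$ with parabolic Kazhdan–Lusztig (KL) bases for $S_n$. Its principal extensions are:

- to products of exterior and symmetric powers, and to mixed tensors, by Brundan [Br1, Br3];
- to Fock spaces in affine type $A$, for example by Uglov [U];
- to Hecke algebras of types $B$ and $D$, by Bao–Wang [BW], Bao [Ba] and Shen–Wang [SW].

In all of these the quantum algebra is of type $A$, or is a coideal subalgebra of one of type $A$.

Much less is known for the orthogonal and symplectic quantum groups themselves. Lusztig's canonical basis of $V^{\otimes n}$ in types $B$ and $C$ has been studied because of its role for the Lie superalgebra $\mathfrak q(n)$, and there are algorithms computing it [Br2, BD]. Cheng, Kwon and Wang [CKW] identified certain parts of it with canonical bases of type $A$. Tsuchioka found negative coefficients [BD, Example 2.12], so the coefficients cannot all be ordinary parabolic KL polynomials. In type $D$, Kinser and Rajchgot [KR] relate quiver orbit closures to a symmetric variety. That geometry governs PBW coefficients in $U^-$ for orders adapted to a quiver, rather than the monomial basis of $V^{\otimes n}$.

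To my knowledge, no description of the whole dual canonical basis of $V^{\otimes n}$ by KL-type polynomials was known in any of the types $B$, $C$, $D$. Theorems 1 and 2 give one in all three types. The individual coefficients include the KL polynomials of symmetric groups. They also include the Lusztig–Vogan polynomials of twisted involutions, and the Kazhdan–Lusztig–Vogan (KLV) polynomials of symplectic orbits on the flag variety.

There is one difference from type $A$. A general coefficient is expressed as a weighted sum of polynomials attached to a larger symmetric group. We do not claim that it is a single such polynomial.

## 2. Statement of results

### 2.1 Tensor spaces

We treat four cases together. Cases D and D′ give two different results for the even orthogonal algebras.

| Case | $\mathfrak g$ | $Z$ | $q$ | Special simple roots |
|---|---|---|---|---|
| B | $\mathfrak{so}_{2N+1}$ | $\{0\}$ | $v^2$ | $\alpha_0=\varepsilon_1$ |
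| C | $\mathfrak{sp}_{2N}$ | $\varnothing$ | $v$ | $\alpha_0=2\varepsilon_1$ |
| D | $\mathfrak{so}_{2N}$ | $\varnothing$ | $v$ | $\alpha_0=\varepsilon_1+\varepsilon_2$ |
| D′ | $\mathfrak{so}_{2N+2}$ | $\{0,0'\}$ | $v$ | $\alpha_0=\varepsilon_1-\varepsilon_0,\ \alpha_{0'}=\varepsilon_1+\varepsilon_0$ |

Here $N\ge1$, with $N\geq2$ in case D. The $\varepsilon_c$ are orthonormal. The remaining simple roots are $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $1\le i<N$.

Let $U$ be the quantum group over $\mathbb Q(v)$. The element $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and, as in [FKK, L1],
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

The vector representation $V$ has canonical basis $\{e_x\}$, indexed by the alphabet
$$\{1,\dots,N\}\sqcup Z\sqcup\{\bar1,\dots,\bar N\}.$$
The vectors $e_c$ and $e_{\bar c}$ have weights $\varepsilon_c$ and $-\varepsilon_c$. The nonzero actions of the $F$'s are $F_ie_{i+1}=e_i$ and $F_ie_{\bar i}=e_{\overline{i+1}}$ for $1\le i<N$, together with:

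- B: $F_0e_1=e_0$ and $F_0e_0=(v+v^{-1})e_{\bar1}$.
- C: $F_0e_1=e_{\bar1}$.
- D: $F_0e_1=e_{\bar2}$ and $F_0e_2=e_{\bar1}$.
- D′: $F_ze_1=e_z$ and $F_ze_{z'}=e_{\bar1}$, for distinct $z,z'\in Z$.

For a word $I$ of length $n$, let $e_I\in V^{\otimes n}$ be the corresponding monomial. Let $\psi$ be Lusztig's bar involution. The canonical basis vector $b_I$ is the unique $\psi$-invariant element of $e_I+\sum_{I'}v^{-1}\mathbb Z[v^{-1}]e_{I'}$ [L1, 27.3]. Define $L_{J,I}$ by
$$e_I=\sum_J L_{J,I}\,b_J .$$
The dual canonical basis is then $b_J^*=\sum_I L_{J,I}e_I^*$. This is the convention of [FKK], up to reversing words.

The *content* of a word is $(\mu_1,\mu_2,\dots)$, where $\mu_c$ is the number of letters $c$ minus the number of letters $\bar c$. A word is *oscillating* if its content is zero and every prefix has content satisfying $\mu_1\ge\mu_2\ge\dots\ge0$.

### 2.2 Hecke modules

A *diagram* on $n$ points is an involution $y\in S_n$ with each fixed point marked by an element of $Z$. Its two-cycles are called *arcs*, and each arc has a left end and a right end. Diagrams are thus involutions in case B, perfect matchings in cases C and D, and clans in case D′.

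Write $s_i\cdot y$ for the diagram obtained by interchanging the points $i$ and $i+1$. Call $i$ an *ascent* of $y$ if $y(i)<y(i+1)$ and $i,i+1$ are not both fixed. If $\{i,i+1\}$ is not $y$-stable, then $i$ is an ascent of exactly one of $y$ and $s_i\cdot y$. If both points are fixed, let $y^+$ be the diagram obtained by joining them by an arc.

Let $M_n$ be the $\mathbb Q(v)$-space with basis $\{m_y\}$ indexed by diagrams. The Hecke algebra of $S_n$, with $(H_i-q)(H_i+q^{-1})=0$, acts on $M_n$. The action is determined by this quadratic relation and the rules
$$
H_im_y=\begin{cases}
m_{s_i\cdot y}& i\text{ is an ascent of }y,\\
m_y+(v+v^{-1})m_{y^+}&\text{B: } i,i+1\text{ fixed},\\
q\,m_y&\text{C: } \{i,i+1\}\text{ an arc},\\
-q^{-1}m_y&\text{D: } \{i,i+1\}\text{ an arc},\\
q\,m_y&\text{D}'\text{: } i,i+1\text{ fixed, equal marks},\\
q^{-1}m_{s_i\cdot y}+m_{y^+}&\text{D}'\text{: } i,i+1\text{ fixed, different marks}.
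\end{cases}\tag{1}
$$

These modules are known.

- In case B, $M_n$ is the Lusztig–Vogan module on involutions [LV2], normalized as in [L2, 4.1].
- In cases C and D, it is one of the two Rains–Vazirani modules on fixed-point-free involutions [RV]. Their KL bases are constructed in [Ma].
- In case D′, it is the sum over $p$ of the KLV modules for the orbits of $GL_p\times GL_{n-p}$ on the flag variety of $GL_n$ [LV1]. For the labelling of orbits by clans, see [Y].

We use the following facts from these sources. Call a diagram *minimal* if it has no arcs (B, D′), or equals $(1\,2)(3\,4)\cdots$ (C, D). The vectors $m_y$ with $y$ minimal generate $M_n$. There is an antilinear involution $m\mapsto\bar m$ that fixes them, satisfies $\overline{H_im}=H_i^{-1}\bar m$, and is unitriangular for the Bruhat order. For each $w$ there is a unique bar-invariant element
$$C_w\in m_w+\sum_y v^{-1}\mathbb Z[v^{-1}]m_y .$$
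In particular, a bar-invariant element of $\sum_y v^{-1}\mathbb Z[v^{-1}]m_y$ is zero.

Define the *inverse KL polynomials* $Q_{w,y}$ by
$$m_y=\sum_wQ_{w,y}\,C_w .$$

### 2.3 Local weights

Put $t=-q^{-1}$. For a diagram $y$ and a word $I$ of the same length, define $\lambda_y(I)\in\mathbb Z[q^{-1}]$ as follows.

**(W0)** The value is zero unless $I$ has an unbarred letter $c\geq1$ at each left end, a barred letter at each right end, and the mark of $y$ at each fixed point. If these conditions hold, delete the fixed points from $y$ and $I$. The empty diagram has value $1$.

Now suppose $y$ is nonempty and has no fixed points. Choose $i$ such that $i$ is a left end and $i+1$ is a right end. Write $I=A\,d\,\bar c\,B$, with $d$ in position $i$.

**(W1)** If $\{i,i+1\}$ is an arc, let $y'$ be $y$ with this arc deleted. Then
$$\lambda_y(A\,d\,\bar c\,B)=\delta_{cd}\,t^{c-1}\lambda_{y'}(AB).$$

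**(W2)** Otherwise let $y'=s_i\cdot y$. Then
$$\lambda_y(A\,d\,\bar c\,B)=\lambda_{y'}(A\,\bar c\,d\,B)\qquad(c\ne d),$$
$$\lambda_y(A\,d\,\bar d\,B)=q^{-1}\lambda_{y'}(A\,\bar d\,d\,B)+(1-q^{-2})\sum_{1\le c<d}t^{d-c-1}\lambda_{y'}(A\,\bar c\,c\,B).$$

Each step removes an arc or a crossing, so the recursion terminates. It does not involve $N$. Lemma 1 shows that the result is independent of the choices of $i$.

Modulo $q^{-1}$, the function $\lambda_y$ is the indicator function of a single word $J(y)$. This word is obtained from $J(y')$ by inserting $1\bar1$ in situation (W1), and in situation (W2) by the replacements
$$\bar c\,d\mapsto d\,\bar c\quad(c\neq d),\qquad \bar c\,c\mapsto(c+1)\,\overline{c+1}.\tag{2}$$
These are Fomin's growth rules [F]. Lemma 2 shows that $y\mapsto J(y)$ is a bijection from diagrams to oscillating words. It is a form of the classical correspondence between matchings and oscillating tableaux due to Sundaram, Stanley and Roby; see [Kr]. If $y$ has $k$ arcs, then $J(y)$ uses only labels at most $k$.

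### 2.4 The theorems

**Theorem 1.** *Let $N>n$. In each of the four cases, the linear map*
$$\Phi:V^{\otimes n}\to M_n,\qquad \Phi(e_I)=\sum_y\lambda_y(I)\,m_y,$$
*intertwines the bar involutions. Moreover,*
$$\Phi(b_{J(w)})=C_w\ \text{ for every diagram }w,\qquad \Phi(b_J)=0\ \text{ if }J\text{ is not oscillating}.$$

Say that $y$ *fits* $I$ if each arc joins a letter $c$ to a later letter $\bar c$, and $I$ has the mark of $y$ at each fixed point. In that case let $\operatorname{cr}(y,I)$ be the number of crossing pairs of arcs with the same label. Let $h(I)=\sum(c-1)$, summed over the occurrences in $I$ of unbarred letters $c\ge1$.

If $y$ has $k$ arcs, label them $k,k-1,\dots,1$ in the order of their left ends. Let $I(y)$ be the resulting word. The only diagram that fits $I(y)$ is $y$.

**Theorem 2.** *In each of the four cases, the following hold.*

**(a)** *Let $N\ge n/2$, and let $w,y$ be diagrams on $n$ points, where $y$ has $k$ arcs. Then*
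$$L_{J(w),\,I(y)}=(-q^{-1})^{k(k-1)/2}\,Q_{w,y}.\tag{3}$$
*More generally, if the unbarred letters $c\geq1$ of $I$ weakly decrease from left to right, then*
$$L_{J(w),\,I}=(-q^{-1})^{h(I)}\sum_{y\text{ fits }I}q^{-\operatorname{cr}(y,I)}\,Q_{w,y}.\tag{4}$$

**(b)** *Let $N$ and $n$ be arbitrary, and let $J,I$ be words of length $n$ and equal weight. Put*
$$P=1^{nN}\,2^{n(N-1)}\cdots N^{n},\qquad S=\bar N^{\kappa_N}\cdots\bar1^{\kappa_1},$$
*where $\kappa$ is the content of $PJ$. Then $PJS=J(w)$ for a unique diagram $w$, and*
$$L_{J,I}=\sum_y\lambda_y(PIS)\,Q_{w,y}.\tag{5}$$
*The same formula holds for any words $P,S$ such that $PJS$ is oscillating.*

Part (b) determines the whole dual canonical basis, and hence the canonical basis by matrix inversion.

The proof constructs the $\lambda_y$ as functionals invariant under the Levi subalgebra $\mathfrak{gl}_N$. The braiding on $V\otimes V$ satisfies a cubic relation, but it satisfies the Hecke relation on a submodule of codimension one. This suffices to compare the two bar involutions.

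## 3. Standard facts

**(F1) The quasi-$R$-matrix** [L1, 4.1, 27.3]. On a tensor product, $\psi=\Theta\circ(\psi\otimes\psi)$, where
$$\Theta=\sum_\nu\Theta_\nu,\qquad\Theta_0=1,\qquad\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu .$$
The involution $\psi$ is independent of the bracketing and commutes with all $E_i,F_i$. The terms with $\nu$ supported on a subdiagram form the quasi-$R$-matrix of that subdiagram.

**(F2) Triangularity.** Write $I'\le I$ if the words have equal weight and, for every $r$, the difference $\operatorname{wt}(I_1\cdots I_r)-\operatorname{wt}(I'_1\cdots I'_r)$ is a sum of simple roots. By (F1), $\psi(e_I)$ and hence $b_I$ lie in $e_I+\operatorname{span}\{e_{I'}:I'<I\}$.

**(F3) The braiding.** Let $R$ be the $U$-module automorphism of $V\otimes V$ obtained by applying $\bar\Theta$, multiplying by $q^{(\mathrm{wt},\mathrm{wt})}$, and flipping the factors. Write $R_i$ for its action on the factors $i,i+1$. Then $\psi R_i=R_i^{-1}\psi$. The proof in [FKK, Proposition 2.4] uses only $\Theta\bar\Theta=1$ and the intertwining property, and is valid in every type.

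By weights, $Re_{11}=qe_{11}$ and $Re_{12}=e_{21}$. For $N\ge3$ we have $V\otimes V=Y\oplus\mathbb Q(v)$, where $Y$ is the sum of the simple modules with highest weights $2\varepsilon_N$ and $\varepsilon_N+\varepsilon_{N-1}$. On these two modules $R$ acts by $q$ and $-q^{-1}$. The invariant functional with kernel $Y$ is nonzero on $e_{\bar N}\otimes e_N$.

**(F4) The tensor product rule** [L1, Chapter 20]. Let $\mathcal L$ be the span of the $e_I$ over the ring of rational functions regular at $v=\infty$. The $e_I$ give a crystal basis of $\mathcal L/v^{-1}\mathcal L$. For $1\le i<N$, both Kashiwara operators $\tilde E_i,\tilde F_i$ kill the class of $e_I$ exactly when $\mu_i\ge\mu_{i+1}$ on every prefix of $I$, with equality on $I$ itself.

## 4. The functionals $\lambda_y$

Write $V=V_+\oplus V_0\oplus V_-$, the summands being spanned by the letters $1,\dots,N$, the letters of $Z$, and the barred letters. For the Levi subalgebra $U_q\mathfrak{gl}_N$, these are the vector representation, a trivial module, and the dual vector representation.

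Let $\beta$ be the braiding of the $U_q\mathfrak{gl}_N$-module $V$, defined as in (F3). It maps $V_a\otimes V_b$ to $V_b\otimes V_a$, and it is the flip if $a=0$ or $b=0$.

Give $V_+,V_0,V_-$ the degrees $1,0,-1$. A term of $\bar\Theta$ that does not belong to the Levi subalgebra lowers the degree of the first factor and raises that of the second. The diagonal factors of $R$ and $\beta$ can differ only on $V_0\otimes V_0$. Therefore
$$(R-\beta)(V\otimes V)\subset(V_+\oplus V_0)\otimes(V_0\oplus V_-).\tag{6}$$

We next compute $\beta$ on $V_+\otimes V_-$. By weights and triangularity, $\beta e_{d\bar c}=e_{\bar cd}$ for $c\ne d$, and $\beta e_{1\bar1}=q^{-1}e_{\bar11}$. Also
$$F_d(e_{d+1}\otimes e_{\bar d})=q^{-1}e_d\otimes e_{\bar d}+e_{d+1}\otimes e_{\overline{d+1}},\tag{7}$$
$$F_d(e_{\bar d}\otimes e_{d+1})=q^{-1}e_{\overline{d+1}}\otimes e_{d+1}+e_{\bar d}\otimes e_d .$$
Since $\beta$ commutes with $F_d$, induction on $d$ gives
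$$\beta e_{d\bar d}=q^{-1}e_{\bar dd}+(1-q^{-2})\sum_{1\le c<d}t^{d-c-1}e_{\bar cc}.\tag{8}$$

Define $\gamma:V\otimes V\to\mathbb Q(v)$ by $\gamma(e_{c\bar c})=t^{c-1}$ for $c\geq 1$, and by zero on all other monomials. It has weight zero, and by (7) it kills the images of $F_1,\dots,F_{N-1}$. It is therefore $U_q\mathfrak{gl}_N$-invariant. Naturality of the braiding gives, on $V^{\otimes3}$,
$$(\gamma\otimes1)\beta_2\beta_1=1\otimes\gamma,\qquad(1\otimes\gamma)\beta_1\beta_2=\gamma\otimes1.\tag{9}$$

**Lemma 1.** *The rules (W0)–(W2) are consistent. The functional $\lambda_y:e_I\mapsto\lambda_y(I)$ is $U_q\mathfrak{gl}_N$-invariant. If $i$ is an ascent of $y$, then*
$$\lambda_{s_i\cdot y}=\lambda_y\circ\beta_i=\lambda_y\circ R_i .\tag{10}$$

*Proof.* We construct invariant functionals and check that they satisfy all the rules. For a permutation $x$, let $\beta_x$ be the product of the $\beta_i$ along a reduced expression for $x$.

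Suppose $y$ has no fixed points. List its arcs as $a_j<b_j$ for $1\le j\le k$, with $a_1<\dots<a_k$. Define a permutation $x_y$ by $x_y(a_j)=2j-1$ and $x_y(b_j)=2j$, and put
$$\lambda_y=\gamma^{\otimes k}\circ\beta_{x_y}.$$
If $y$ has fixed points, apply $e_z^*$ at each fixed point with mark $z$, and use this formula on the remaining factors. These functionals are invariant and satisfy (W0).

If $\{i,i+1\}$ is an arc, its two strands run parallel in $\beta_{x_y}$. By (9), their cap $\gamma$ can be pulled through all their crossings with other strands. This proves (W1).

Now let $i$ be an ascent. We prove the first equality in (10). If one of $i,i+1$ is fixed, then $\beta_i$ is a flip and the equality is immediate. Otherwise we may delete all fixed points.

The arc containing $i$ precedes the arc containing $i+1$ in our list. Hence $x_y(i)<x_y(i+1)$, so $\beta_{x_y}\beta_i=\beta_{x_ys_i}$. Unless both points are left ends, we have $x_ys_i=x_{s_i\cdot y}$, and the equality follows.

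Suppose both are left ends, of the $j$th and $(j+1)$st arcs, with right ends $b<b'$. After subtracting $2j-2$, the values on $(i,i+1,b,b')$ are
$$(3,1,2,4)\ \text{ for }x_ys_i,\qquad(1,3,4,2)\ \text{ for }x_{s_i\cdot y}.$$
The two permutations agree elsewhere. Let $x'$ agree with them elsewhere and take these four values in increasing order. With indices relative to this block of four values, the two permutations are $s_2s_1x'$ and $s_2s_3x'$, and lengths add in both products. By (9),
$$(\gamma\otimes\gamma)\beta_2\beta_1=\gamma\circ(1\otimes\gamma\otimes1)=(\gamma\otimes\gamma)\beta_2\beta_3 .$$
This proves the first equality in (10). Together with the formulas for $\beta$ on $V_+\otimes V_-$, it gives (W2).

Finally, at an ascent either $i$ is a right end or $i+1$ is a left end. Thus (W0) and (6) give $\lambda_y\circ(R_i-\beta_i)=0$. ∎

**Lemma 2.**

1. *If the content of some prefix of $I$ has a negative coordinate, then $\lambda_y(I)=0$ for all $y$.*
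2. *We have $\lambda_y(I)\equiv\delta_{I,J(y)}$ modulo $q^{-1}\mathbb Z[q^{-1}]$. The map $y\mapsto J(y)$ is a bijection from diagrams to oscillating words, with no bound on the labels.*
3. *If the unbarred letters $c\ge1$ of $I$ weakly decrease, then $\lambda_y(I)=t^{h(I)}q^{-\operatorname{cr}(y,I)}$ when $y$ fits $I$, and $\lambda_y(I)=0$ otherwise.*

*Proof.* We may ignore fixed points and argue by induction along the recursion.

(1) Write $I=A\,d\,\bar c\,B$, and let $\mu$ be the content of $A$. Every prefix content of $I$, except possibly $\mu+\varepsilon_d$, is also a prefix content of each word that contributes to the right side of (W1) or (W2). If $\mu+\varepsilon_d$ has a negative coordinate, then so does $\mu$. The assertion follows.

(2) The congruence follows by reducing the rules modulo $q^{-1}$.

The *shape* of a diagram is its sequence of left and right ends. The shape of a word is its sequence of unbarred and barred letters. A nonempty shape with no consecutive pair (left, right) supports neither a diagram nor an oscillating word.

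Fix a shape with such a pair in positions $i,i+1$. Consider the two shapes obtained by deleting this pair and by interchanging it. The operation $y\mapsto y'$ is a bijection from diagrams of the given shape to the disjoint union of the diagrams of these two shapes.

Insertion of $1\bar1$ and the replacements (2) give the corresponding bijection for oscillating words, in the opposite direction. Indeed, for a partition $\mu$:

- if $c\ne d$ and $\mu+\varepsilon_d-\varepsilon_c$ is a partition, then $\mu+\varepsilon_d$ and $\mu-\varepsilon_c$ are partitions, being the union and intersection of these two partitions;
- $\mu+\varepsilon_{c+1}$ is a partition exactly when $\mu-\varepsilon_c$ is;
- $\mu+\varepsilon_1$ is always a partition.

Induction proves bijectivity.

(3) The step (W1) is immediate, because an arc joining adjacent points crosses nothing.

In (W2), the terms in the sum over $c<d$ vanish by part (1), because $A$ contains no unbarred letter smaller than $d$. The only remaining word $I'$ is $I$ with its two letters interchanged. Its unbarred letters still weakly decrease, and $y'$ fits $I'$ exactly when $y$ fits $I$. Passing from $y$ to $y'$ removes one crossing. The coefficient of $I'$ is $q^{-1}$ if the two labels agree and $1$ otherwise, as required. ∎

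## 5. Proof of Theorem 1

Let $X=V^{\otimes n}$ with $N>n$. For $1\le i<n$, put
$$X_i=V^{\otimes(i-1)}\otimes Y\otimes V^{\otimes(n-i-1)}.$$
Whenever such an $i$ exists we have $N\ge3$, so (F3) applies. The subspace $X_i$ is stable under $R_i^{\pm1}$. It is stable under $\psi$ by (F1), because $Y$ is a sum of isotypic components of $V\otimes V$.

**Lemma 3.** *For $x\in X_i$ we have $\Phi(R_ix)=H_i\Phi(x)$.*

*Proof.* First let $n=2$. Write $m_\cap$ for the basis vector with one arc, and $m_{zz'}$ for the basis vector with marks $z,z'$.

The $U_q\mathfrak{gl}_N$-coinvariants of $V\otimes V$ come from $V_+\otimes V_-$, $V_-\otimes V_+$ and $V_0\otimes V_0$. The coinvariants of $Y$ therefore have dimension $1+|Z|^2=\dim M_2$.

We evaluate $\Phi$ on some vectors generated by $e_{11}$ and $e_{12}$, all of which lie in $Y$. We use that $R$ commutes with the $F$'s.

*Case C.* Take $x=F_0e_{11}=e_{1\bar1}+q^{-2}e_{\bar11}$. Then $\Phi(x)=m_\cap$ and $Rx=qx$.

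*Case D.* Take $x=F_0e_{12}=e_{1\bar1}+q^{-1}e_{\bar22}$. Then $Rx=F_0e_{21}=e_{2\bar2}+q^{-1}e_{\bar11}$. Thus $\Phi(x)=m_\cap$ and $\Phi(Rx)=-q^{-1}m_\cap$.

*Cases B and D′.* For $z,z'\in Z$, take $x=F_{z'}F_1F_ze_{12}$. Then
$$x=e_{zz'}+q^{-1}(F_{z'}e_z)\otimes e_1,\qquad Rx=e_{z'}\otimes K_{z'}^{-1}e_z+e_1\otimes F_{z'}e_z .$$
Thus $\Phi(x)=m_{zz'}$, and
$$\Phi(Rx)=\begin{cases}m_{00}+(v+v^{-1})m_\cap&\text{in case B},\\ q\,m_{zz}&\text{in case D}'\text{ with }z=z',\\ q^{-1}m_{z'z}+m_\cap&\text{in case D}'\text{ with }z\ne z'.\end{cases}$$

In every case $\Phi$ maps $Y$ onto $M_2$. By the dimension count, it identifies $M_2$ with the coinvariants of $Y$. Hence $R$ induces an operator on $M_2$. This operator satisfies the quadratic relation by (F3), and it satisfies (1) by the calculations above. So it equals $H_1$.

Now let $n$ be arbitrary. We compare the coefficients of each $m_y$.

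If $\{i,i+1\}$ is $y$-stable, then (W0) and (W1) factor $\lambda_y$ as the functional of a two-point diagram on the factors $i,i+1$, times the functional of the remaining diagram. For these $y$, the action of $H_i$ also involves only the two-point diagram. Thus the case $n=2$ applies.

The other diagrams come in pairs $y$ and $y'=s_i\cdot y$, with $i$ an ascent of $y$. By (10) and the quadratic relation on $X_i$,
$$\lambda_y(R_ix)=\lambda_{y'}(x),\qquad\lambda_{y'}(R_ix)=\lambda_y(x)+(q-q^{-1})\lambda_{y'}(x).$$
These are the required identities, because $H_im_y=m_{y'}$ and $H_im_{y'}=m_y+(q-q^{-1})m_{y'}$. ∎

**Lemma 4.** *The map $\Phi$ is surjective, and so is its restriction to each $X_i$. Its kernel is $\psi$-stable.*

*Proof.* By Lemma 2(2), the square matrix $(\lambda_y(J(w)))$ is congruent to the identity. Hence the vectors $\Phi(e_{J(w)})$ form a basis of $M_n$.

The word $J(w)$ contains neither $N$ nor $\bar N$. Let $J'$ be obtained from it by replacing the letters in positions $i,i+1$ by $\bar N,N$. By (F3), some vector $e_{J(w)}-a\,e_{J'}$ lies in $X_i$. By Lemma 2(1), $\Phi(e_{J'})=0$. Therefore $\Phi(X_i)=M_n$.

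Call a word *bad* if some prefix has $\mu_N<0$. Put
$$\mathcal K=\sum_{j=1}^{N-1}(E_jX+F_jX)+\operatorname{span}\{e_I:I\text{ bad}\}.$$
Every simple root has nonnegative $\varepsilon_N$-coordinate. Thus a word below a bad word is bad, and $\mathcal K$ is $\psi$-stable by (F1) and (F2). Lemmas 1 and 2(1) give $\mathcal K\subset\ker\Phi$.

We claim that, for every non-oscillating word $I$, the space $\mathcal K$ contains a vector congruent to $e_I$ modulo $v^{-1}\mathcal L$. This is clear if $I$ is bad.

Suppose $I$ is not bad. If all $\tilde E_j,\tilde F_j$ with $1\le j<N$ killed its class, then by (F4) every prefix content would be a partition. The content of $I$ would also satisfy $\mu_1=\dots=\mu_N$, and so would vanish because $N>n$. Then $I$ would be oscillating, contrary to assumption.

Hence the class of $e_I$ lies on a nontrivial $j$-string for some $j$. It is therefore the image of another class under $\tilde E_j$ or $\tilde F_j$. These operators have images in $E_jX$ and $F_jX$ respectively, which proves the claim.

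The vectors supplied by the claim are linearly independent. By Lemma 2(2),
$$\dim X/\mathcal K\le\#\{\text{oscillating words of length }n\}=\dim M_n .$$
Since $\Phi$ is surjective, $\mathcal K=\ker\Phi$. ∎

*Proof of Theorem 1.* By Lemma 4, $\psi$ induces an antilinear involution $\psi_M$ of $M_n$. For $x\in X_i$, Lemma 3 and (F3) give
$$\psi_MH_i\Phi(x)=\Phi(\psi R_ix)=\Phi(R_i^{-1}\psi x)=H_i^{-1}\psi_M\Phi(x).$$
Since $\Phi(X_i)=M_n$, we obtain $\psi_MH_i=H_i^{-1}\psi_M$.

Let $y$ be minimal. Then $J(y)$ is the word of marks of $y$ in cases B and D′, and it is $1\bar1\,1\bar1\cdots$ in cases C and D. Rules (W0) and (W1) give $\Phi(e_{J(y)})=m_y$.

Suppose $I<J(y)$. At the first position where the two words differ, the letter of $I$ has strictly lower weight. There are two possibilities.

- The letter of $J(y)$ is a mark or is $1$. Then the letter of $I$ is barred, and the preceding prefix has content zero.
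- The letter of $J(y)$ is $\bar1$. Then the letter of $I$ is $\bar c$ with $c\ge2$, and the preceding prefix has content $\varepsilon_1$.

In both situations $\Phi(e_I)=0$ by Lemma 2(1). By (F2), $\psi_M(m_y)=m_y$. The minimal vectors generate $M_n$, so $\psi_M$ is the bar involution of $M_n$.

It follows that $\Phi(b_J)$ is bar-invariant. Since all $\lambda_y(I)$ lie in $\mathbb Z[v^{-1}]$,
$$\Phi(b_J)\equiv\Phi(e_J)\pmod{\textstyle\sum_y v^{-1}\mathbb Z[v^{-1}]m_y}.$$
By Lemma 2(2), the right side is congruent to $m_w$ if $J=J(w)$, and to zero if $J$ is not oscillating. The characterization of $C_w$ in §2.2 finishes the proof. ∎

## 6. Proof of Theorem 2

We use a standard truncation argument; compare [BD, §2].

**Lemma 5.** *The coefficient $L_{J,I}$ does not change when $N$ is increased. For any words $P,S$, we have $L_{PJS,\,PIS}=L_{J,I}$.*

*Proof.* Call a set $\Omega$ of words *convex* if it contains every word lying between two of its elements in the order (F2). Restriction to $\Omega\times\Omega$ preserves products and inverses of matrices that are unitriangular for this order. By uniqueness of the canonical basis, the restriction of $L$ to $\Omega\times\Omega$ is therefore determined by the restriction of the matrix of $\psi$.

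For the first assertion, work in rank $N'>N$ and put
$$f(\mu)=\sum_{c>N}(c-N)\mu_c .$$
This function is $0$ on the simple roots of the smaller algebra and $1$ on the other simple roots. A word uses only the smaller alphabet exactly when $f$ vanishes on all its prefixes. These words therefore form a convex set.

In the iterated formula for $\psi$, a term $\Theta_\nu$ lowers one prefix weight by $\nu$ and raises none. So only terms with $f(\nu)=0$ contribute to matrix entries between these words. By (F1), those terms give the bar involution of the smaller algebra.

For the second assertion, consider the words $PIS$ in which $I$ has a fixed length and weight. They form a convex set, because they are characterized by prescribing certain prefix weights. By (F1), $\psi$ equals $\psi\otimes\psi\otimes\psi$ on the three blocks, plus terms that change the weight of some block. The diagonal entries of $\psi$ at $P$ and at $S$ are $1$. The restricted matrix is therefore that of $\psi$ on the middle block. ∎

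*Proof of Theorem 2.* Suppose first that $N>n$. Apply $\Phi$ to $e_I=\sum_JL_{J,I}b_J$. Theorem 1 gives
$$\sum_y\lambda_y(I)m_y=\sum_wL_{J(w),I}\,C_w .$$
Comparing coefficients of $C_w$, we obtain
$$L_{J(w),I}=\sum_y\lambda_y(I)\,Q_{w,y}.\tag{11}$$
By Lemma 5, this holds in every rank whose alphabet contains the letters of $J(w)$ and $I$. Lemma 2(3) now gives (4), and (3) is the special case $I=I(y)$.

For (b), every prefix content of $P$ is a partition. The content of $P$ has consecutive differences $n$ and last coordinate $n$. Appending a prefix of $J$ changes each of these numbers by at most $n$, so the content remains a partition. The word $S$ then empties the rows from the last to the first.

Thus $PJS$ is oscillating, and it equals $J(w)$ for a unique $w$ by Lemma 2(2). For any $P,S$ with $PJS=J(w)$, Lemma 5 and (11) give
$$L_{J,I}=L_{J(w),\,PIS}=\sum_y\lambda_y(PIS)\,Q_{w,y}.\qquad∎$$

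## 7. The polynomials that occur

In type $A$, the KL inversion formula converts inverse KL polynomials into KL polynomials. The analogous step applies here. In case B it is Lusztig's inversion formula [L2, 7.7]. We include the short argument to fix normalizations.

Let $w_0$ be the longest element of $S_n$. If $y$ has $k$ arcs and Coxeter length $\ell(y)$, put $r(y)=(\ell(y)+k)/2$.

Let $P^\sigma$ denote the Lusztig–Vogan polynomials [L2, Theorem 0.4] for involutions twisted by conjugation by $w_0$. For $n$ even, label the $Sp_n$-orbits $\mathcal O_y$ on the flag variety of $GL_n$ by fixed-point-free involutions in the usual way, with $\mathcal O_{w_0}$ closed. Let $P^{Sp}_{y,w}$ be the KLV polynomial of $\overline{\mathcal O}_w$ along $\mathcal O_y$.

**Corollary 3.** *Let $N\ge n/2$, and let $y$ have $k$ arcs. For $\mathfrak{so}_{2N+1}$,*
$$L_{J(w),I(y)}=(-v^{-2})^{k(k-1)/2}\,(-1)^{r(y)-r(w)}\,v^{\ell(w)-\ell(y)}\,P^\sigma_{yw_0,\,ww_0}(v^2).$$
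*For $\mathfrak{so}_{2N}$ and fixed-point-free $w,y$,*
$$L_{J(w),I(y)}=(-v)^{\,r(w)-r(y)-k(k-1)/2}\,P^{Sp}_{y,w}(v^2).$$

*Proof.* On the dual space $M_n^*$, define
$$H_i'f=-f\circ H_i^{-1},\qquad\bar f(m)=\overline{f(\bar m)},\qquad m_y'=(-1)^{r(y)}m_y^* .$$
This is a Hecke module with a compatible bar involution. By triangularity, the involution fixes $m'_{w_0}$.

Transposing (1) gives $H_i'm'_{s_i\cdot y}=m_y'$ when $i$ is an ascent of $y$. In case B it also gives
$$H_i'm'_{y^+}=m'_{y^+}+(v+v^{-1})m_y' .$$
In case D it gives $H_i'm_y'=v\,m_y'$ when $\{i,i+1\}$ is an arc.

In case B these are the formulas of [L2, 4.1] under the relabelling $y\mapsto yw_0$. In case D they are the formulas of [LV1] for the $Sp_n$-orbits, for which every simple root is complex or compact imaginary.

The vectors
$$(-1)^{r(w)}C_w^*=\sum_y(-1)^{r(y)-r(w)}Q_{w,y}\,m_y'$$
are bar-invariant, and their off-diagonal coefficients lie in $v^{-1}\mathbb Z[v^{-1}]$. They therefore form the KL basis of the dual module. Now apply (3). ∎

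**Real groups.** In case D′, formula (3) realizes the inverse KLV matrices of all the pairs $(GL_n,GL_p\times GL_{n-p})$, which correspond to the groups $U(p,n-p)$. By Vogan duality [V], their entries are, up to normalization, KLV polynomials of $GL_n(\mathbb R)$. The polynomials $P^{Sp}$ are those of $GL_{n/2}(\mathbb H)$.

**The polynomials of [FKK].** In case B, consider the diagrams on $2k$ points whose first $k$ points are left ends. They form an upper set in the Bruhat order. The corresponding quotient of $M_{2k}$ is the regular module for $H_1,\dots,H_{k-1}$, with its usual bar involution. On these diagrams, $Q$ is therefore the inverse KL matrix of $S_k$. Formula (3) then gives the ordinary KL polynomials of [FKK, (2.21)]. Formula (4) gives Deodhar's alternating sums [FKK, (1.6)], which are the parabolic polynomials of [FKK, Theorem 2.5′].

**Example.** In cases C and D, the diagrams on four points are
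$$y_1=(1\,2)(3\,4),\qquad y_2=(1\,3)(2\,4),\qquad y_3=(1\,4)(2\,3).$$
Their oscillating words are $1\bar11\bar1$, $12\bar2\bar1$ and $11\bar1\bar1$. From (1), $Q_{y_1,y_2}=-q^{-1}$. The polynomial $Q_{y_1,y_3}$ is $0$ in case C and $q^{-2}$ in case D. The local rules give
$$\Phi(e_{11\bar1\bar1})=m_{y_3}+q^{-1}m_{y_2}.$$
Formula (5), with $P=1$ and $S=\bar1$, gives $L_{\bar11,\,1\bar1}=-q^{-2}$ in case C and $0$ in case D. This agrees with direct calculation. In case C, $b_{1\bar1}=e_{1\bar1}+q^{-2}e_{\bar11}$. In case D, the two words are incomparable.
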